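\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\JM}{\mathrm{JM}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Joint moments of Hardy's function and the GUE conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random matrix theory predicts asymptotics for the joint moments of Hardy's function and its derivatives with real exponents. Without assuming the Riemann hypothesis, we prove that these asymptotics determine the local statistics of the zeros. The prediction in total degree zero, for arbitrarily small exponents, implies the GUE conjecture for correlations of every order. It also implies that almost all zeros of the zeta function are simple and on the critical line. The prediction in any one degree $2k>0$ determines, up to reflection, all local statistics weighted by $|\zeta|^{2k}$. In particular it implies the Hughes--Keating--O'Connell asymptotic for the $2k$th moment of $\zeta'$ at the critical zeros.
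\end{abstract}

\maketitle

\section{Introduction}

This paper studies what the joint moment conjecture says about the zeros of the Riemann zeta function. Let $Z(t)=e^{i\theta(t)}\zeta(\half+it)$ be Hardy's function. For $k\ge0$ and suitable $h_1,\dots,h_n\ge0$ with sum $h$, random matrix theory predicts that
\begin{equation}\label{eq:JM}
\int_T^{2T}|Z(t)|^{2k-2h}\prod_{j=1}^n|Z^{(j)}(t)|^{2h_j}\,dt\sim c(k)\,R_k(h_1,\dots,h_n)\,T(\log T)^{k^2+2\sum_j jh_j}.
\end{equation}
Here $c(k)=a(k)G(k+1)^2/G(2k+1)$ is the constant of Keating and Snaith \cite{KS}, with $a(k)$ the usual product over primes and $G$ the Barnes function. For $n=1$ this is the conjecture of Hughes \cite{Hughes}, which is expected for all $h<k+\half$. For higher derivatives see Keating and Wei \cite{KW} and, for real exponents, Assiotis, Gunes, Keating and Wei \cite{AGKW}.

To define $R_k$, let $U\in U(N)$ have eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, and put
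\[
Z_N(z)=\prod_{l=1}^N2\sin\Big(\frac{\theta_l}2-\frac{\pi z}N\Big),\qquad g_N(z)=\frac{Z_N(z)}{Z_N(0)}.
\]
Sample $U$ from Haar measure weighted by $|Z_N(0)|^{2k}$. Then $g_N$ converges in law, locally uniformly, to a random entire function $g$, whose law we call $\nu_k$. For $k=0$ this is due to Chhaibi, Najnudel and Nikeghbali \cite{CNN}, and $g$ is the principal value product $\prod(1-z/x_l)$ over the sine process. For $k>0$ see Li and Valk\'o \cite{LV}. The zeros of $g$ are real, and they are simple because they form a determinantal process \cite{BO}. We set
\[
R_k(h_1,\dots,h_n)=\E\prod_{j=1}^n\big|(2\pi)^{-j}g^{(j)}(0)\big|^{2h_j}.
\]
For the exponents we use, this is finite and equals the limit of the corresponding matrix average, as we check below.

Little is known about \eqref{eq:JM} itself. Ingham and Conrey \cite{Conrey} treated integer exponents with $k\le2$, and Conrey and Ghosh \cite{CG} evaluated $\int|ZZ'|$ on the Riemann hypothesis (RH). For the analogous moments of $\zeta$ with $h\le k$, Curran and Heycock \cite{CH} proved upper bounds of the predicted order, unconditionally for $k\le2$ and on RH for all $k$. They also proved matching lower bounds when $n=1$.

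We do not prove a new case of \eqref{eq:JM}. We determine instead what the step from the order of magnitude to the constant involves. A joint moment records only absolute values at a single point, and integer exponents can miss the finer statistics of the zeros entirely. Indeed, there is a matrix ensemble with eigenvalues on a lattice whose integer moments agree with those of $U(N)$ \cite{RV}. We show that real exponents determine all of the local statistics.

Write $\JM(k)$ for the following statement: \emph{for every $n$ there is an $\varepsilon_n>0$ such that \eqref{eq:JM} holds for each $(h_1,\dots,h_n)\in[0,\varepsilon_n]^n$.} No error term or uniformity is assumed. When $k=0$ the power of $|Z|$ is slightly negative. For $n=1$ this lies within the range of Hughes's conjecture, and for $n\ge2$ it is the corresponding extension of the same prediction. Put
\[
\delta=\frac{2\pi}{\log T},\qquad f_t(z)=\frac{Z(t+\delta z)}{Z(t)}.
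\]
Neither of our theorems assumes RH.

\begin{theorem}\label{thm:zero}
The statement $\JM(0)$ holds if and only if $f_t$, with $t$ uniform in $[T,2T]$, converges in law to $\nu_0$. If it holds, then:
\begin{enumerate}
\item all but $o(T\log T)$ of the zeros $\beta+i\gamma$ of $\zeta$ with $T<\gamma\le2T$ are simple and on the critical line;
\item for every $m\ge1$ and every continuous, compactly supported $\phi:\R^m\to\R$,
\[
\frac1T\int_T^{2T}\sum_{\gamma_1,\dots,\gamma_m}\phi\Big(\frac{\gamma_1-t}\delta,\dots,\frac{\gamma_m-t}\delta\Big)dt\longrightarrow\int_{\R^m}\phi(x)\det\Big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\Big)dx,
\]
where the ordinates are listed with multiplicity and the sum is over distinct indices.
\end{enumerate}
\end{theorem}

Part (2) is the GUE conjecture. On RH it is known to imply the convergence of $f_t$ \cite{Rodgers,Sodin}, so on RH the statement $\JM(0)$ is equivalent to the GUE conjecture. The closest earlier implication is that of Conrey and Snaith \cite{CS}, who derive all correlations from RH and the ratios conjecture. That hypothesis concerns complex values of $\zeta$ at many points. Goldston, Lee, Schettler and Suriajaya \cite{GLSS} derive (1) from the pair correlation conjecture. Unconditionally, more than two thirds of the zeros are simple and on the line \cite{AF}.

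In positive degree only non-negative exponents are needed. Let $\|f\|_R=\max_{|z|\le R}|f(z)|$. By a \emph{statistic} we mean a functional $\Phi$ that, for some $R$, is continuous for $\|\cdot\|_R$ on the functions holomorphic on $|z|\le R$, real on the real axis and equal to $1$ at $0$. We call it \emph{even} if it is unchanged when $f(z)$ is replaced by $f(-z)$.

\begin{theorem}\label{thm:pos}
Suppose that $\JM(k)$ holds for some $k>0$. Choose $t\in[T,2T]$ with density proportional to $|Z(t)|^{2k}$, and let $g$ have law $\nu_k$. Then $\E\,\Phi(f_t)\to\E\,\Phi(g)$ for every even statistic with $\Phi(f)\ll\|f\|_R^{2k}$. Moreover:
\begin{enumerate}
\item for each fixed $R$, with probability tending to $1$, all zeros of $\zeta$ within $R\delta$ of $\half+it$ are simple and on the critical line;
\item for all $h_j\ge0$ with $h\le k$, the asymptotic \eqref{eq:JM} holds, and so does its analogue for $\zeta^{(j)}(\half+it)$, in which $g(z)$ is replaced by $e^{-i\pi z}g(z)$ in the definition of $R_k$;
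\item summing over the zeros on the critical line,
\[
\sum_{T<\gamma\le2T}|\zeta'(\half+i\gamma)|^{2k}\sim a(k)\frac{G(k+2)^2}{G(2k+3)}\,\frac T{2\pi}(\log T)^{(k+1)^2}.
\]
\end{enumerate}
\end{theorem}

Part (2) covers every moment of degree $2k$ bounded from above in \cite{CH}. Part (3) is the asymptotic conjectured by Hughes, Keating and O'Connell \cite{HKO}.

The hypothesis gives the limiting joint law of the numbers $|f_t^{(j)}(0)|$, and the problem is to recover infinitely many signs. We first show that for functions of Paley--Wiener type the signs are determined, apart from the obvious symmetries and finitely many changes. This argument is related to Carlson's theorem and to Thakur's recovery of a real bandlimited function from unsigned samples \cite{Thakur}. We then prove that every limit of $f_t$ is of Paley--Wiener type. In degree zero this uses Levinson's mollifier in place of RH.

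Finitely many changes of sign alter a function by a polynomial, and no argument at a single point can exclude this: consider $\cos z$ and $\cos z-2$. We remove the polynomial by moving the base point, using the fact that $g$ is small on long intervals. What remains is a reflection, which in degree zero is removed by the ergodicity of the sine process.

\section{Recovering the signs}

Let $\PW$ be the space of entire functions that are real on $\R$ and satisfy $|f(z)|\le A(1+|z|)^Ae^{A|\Im z|}$ for some $A=A(f)$.

\begin{lemma}\label{lem:sign}
Let $f,g\in\PW$ and suppose that $|f^{(j)}(0)|=|g^{(j)}(0)|$ for all $j$. Then $f(z)-\epsilon g(\epsilon'z)$ is a polynomial for some $\epsilon,\epsilon'\in\{\pm1\}$.
\end{lemma}

\begin{proof}
By the Paley--Wiener--Schwartz theorem, $f(z)=\langle u,e^{i\xi z}\rangle$ and $g(z)=\langle v,e^{i\xi z}\rangle$ for compactly supported distributions $u,v$. After rescaling $z$, both are supported in $(-1,1)$. They extend to bounded functionals on $C^r[-1,1]$ for some $r$. For $e\in\{0,1\}$ the functions
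\[
A_e(s)=\langle u,|\xi|^s(\sgn\xi)^e\rangle,\qquad B_e(s)=\langle v,|\xi|^s(\sgn\xi)^e\rangle
\]
are holomorphic and $O(|s|^r)$ in $\Re s>r+1$.

For an integer $j>r+1$ with $j\equiv e\pmod2$, we have $f^{(j)}(0)=i^jA_e(j)$ and $g^{(j)}(0)=i^jB_e(j)$. These derivatives are real, so $A_e(j)^2=B_e(j)^2$. Thus $s^{-2r}(A_e-B_e)(A_e+B_e)$ is bounded in a half-plane and vanishes on an arithmetic progression. By the Blaschke condition it vanishes identically. Hence $A_e=\epsilon_eB_e$ with $\epsilon_e=\pm1$, and $f^{(j)}(0)=\epsilon_0(\epsilon_0\epsilon_1)^jg^{(j)}(0)$ for all $j>r+1$.
\end{proof}

\section{Identifying the local limit}

\subsection{Notation}

Fix $k\ge0$, and put $p=2k$ and $M_T=\int_T^{2T}|Z(t)|^p\,dt$. Implied constants may depend on $k$. We write $\E_T$ for expectation over $t\in[T,2T]$ with density $|Z(t)|^p/M_T$, and we write $z=x+iy$. The functions $f_t$ are holomorphic on discs that exhaust the plane, and their tightness and convergence in law are understood on each fixed disc.

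Let $\cE$ be the space of entire functions that are real on $\R$ and have $f(0)=1$, with locally uniform convergence. If $x\in\R$ and $f(x)\ne0$, put $\tau_xf(z)=f(x+z)/f(x)$. Call a law $\mu$ on $\cE$ \emph{admissible} if it is carried by $\PW$ and
\begin{equation}\label{eq:shift}
\int_{f(x)\ne0}|f(x)|^p\,\Phi(\tau_xf)\,d\mu(f)\le\int\Phi\,d\mu
\end{equation}
for every $x\in\R$ and every Borel $\Phi\ge0$. In particular,
\begin{equation}\label{eq:null}
\mu(B)=0\quad\Longrightarrow\quad\mu\{f:f(x)\ne0,\ \tau_xf\in B\}=0.
\end{equation}

When $k=0$, an admissible law is invariant under every $\tau_x$. Indeed, by Fubini's theorem, for almost every $x$ we have $f(x)\neq0$ almost surely. For such $x$ both sides of \eqref{eq:shift} define probability measures, so equality holds. Every real number is a sum of two such $x$.

We use the following criterion for both $f_t$ and $g_N$.

\begin{lemma}\label{lem:tight}
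Let $F_m$ be random functions, holomorphic on discs that exhaust the plane, and let $s,A>0$. Suppose that for each $\varepsilon>0$ there are a constant $C_\varepsilon$ and events $E_m$ with the following property. For each $R$ and all large $m$, we have $\PP(E_m)\ge1-\varepsilon$ and
\[
\E\big[|F_m(z)|^s\mathbf 1_{E_m}\big]\le C_\varepsilon(1+|z|)^Ae^{A|y|}\qquad(|z|\le R).
\]
Then $(F_m)$ is tight, and every limit almost surely satisfies the growth condition defining $\PW$.
\end{lemma}

\begin{proof}
Let $\mathcal N_R(F)=\int_{|z|\le R}|F(z)|^s(1+|z|)^{-A-3}e^{-A|y|}\,dx\,dy$. Markov's inequality gives
\[
\limsup_m\PP(\mathcal N_R(F_m)>K)\le\varepsilon+O(C_\varepsilon/K),
\]
uniformly in $R$. Since $|F|^s$ is subharmonic, $|F(z)|^s\ll(1+|z|)^{A+3}e^{A|y|}\mathcal N_R(F)$ for $|z|\le R-1$. Montel's theorem now gives tightness. For a limit $F$, let $R\to\infty$, then $K\to\infty$, then $\varepsilon\to0$. This shows that $\mathcal N_\infty(F)<\infty$ almost surely.
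\end{proof}

\subsection{Limits of Hardy's function}

Summing the case $h=0$ of \eqref{eq:JM} dyadically gives $\int_0^T|Z|^p\sim c(k)T(\log T)^{k^2}$. Consequently
\begin{equation}\label{eq:edge}
\int_I|Z(t)|^p\,dt=o(M_T)\qquad\text{for intervals }I\subset[T/2,3T]\text{ of length }o(T).
\end{equation}

\begin{lemma}\label{lem:zeta}
Assume \eqref{eq:JM} for $h=0$, which is no assumption if $k=0$. Then $(f_t)$ is tight as $T\to\infty$, and every limit law is admissible.
\end{lemma}

\begin{proof}
Suppose first that $k=0$. Take $X=T^{1/4}$ and put
\[
\psi(s)=\sum_{m\le X}\frac{\mu(m)}{m^s}\frac{\log(X/m)}{\log X},\qquad F_t(z)=Z(t+\delta z)\,\psi(\half+it),
\]
where $\mu(m)$ is the M\"obius function. Levinson's mean value theorem with shifts \cite[Lemma 3]{Young} shows that, for complex $a$ in any fixed compact set and large $T$,
\[
\frac1T\int_T^{2T}\Big|\zeta\Big(\frac12+\frac a{\log T}+it\Big)\psi\Big(\frac12+it\Big)\Big|^2dt\le C(1+|a|)^2e^{2|\Re a|}
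\]
with $C$ absolute. By Stirling's formula,
\begin{equation}\label{eq:theta}
\theta(t+\delta z)=\theta(t)+\pi z+o(1)
\end{equation}
locally uniformly in $z$. Hence on any fixed disc, for large $T$,
\begin{equation}\label{eq:moll}
\E_T|F_t(z)|^2\ll(1+|z|)^2e^{6\pi|y|},
\end{equation}
again with an absolute constant.

Littlewood's lemma applied to $\zeta\psi$ (see \cite[\S\S9.4, 9.9]{Titchmarsh}) gives
\[
\int_T^{2T}\log|F_t(0)|\,dt\ge-O(\log T),
\]
because zeros to the right of the critical line contribute non-negatively. Together with \eqref{eq:moll} this yields
\begin{equation}\label{eq:log}
\E_T\big|\log|F_t(0)|\big|\ll1.
\end{equation}
Since $f_t=F_t/F_t(0)$, Lemma \ref{lem:tight} applies with $s=2$ and the events $|F_t(0)|\ge\eta$, where $\eta$ is small in terms of $\varepsilon$.

Now let $k>0$ and $t\asymp T$. Consider $H(w)=Z(t+w)\exp(iw\log T-w^2)$ on the rectangle $|\Re w|\le\log T$, $0\le\Im w\le1$. There $Z(t+w)\ll T^{3/4}$, so $|H|\le1$ on the top and on the vertical sides. On the bottom, $|H(u)|\le|Z(t+u)|$. The maximum principle for the subharmonic function $|H|^p$ gives
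\[
|H(w)|^p\le1+\int_{-\log T}^{\log T}P_w(u)|Z(t+u)|^p\,du,
\]
where $P_w$ is the Poisson kernel of the upper half-plane. Take $w=i\delta|y|$ and integrate over $t$. For $z$ in a fixed disc and any interval $I\subset[T-2,2T+2]$, we obtain
\begin{equation}\label{eq:convex}
\int_I|Z(t+\delta z)|^p\,dt\le e^{2\pi p|y|}\Big(|I|+\int_{I^+}|Z(t)|^p\,dt\Big),
\end{equation}
where $I^+$ is the $2\log T$-neighbourhood of $I$. By \eqref{eq:edge}, $\E_T|f_t(z)|^p\le2e^{2\pi p|y|}$ for large $T$, and Lemma \ref{lem:tight} applies again.

It remains to prove \eqref{eq:shift}, for any $k\geq0$. Let $\Phi\ge0$ be a bounded statistic. Let $\omega$ be continuous and compactly supported in $\R\setminus\{0\}$, with $0\le\omega(u)\le|u|^p$. Since $\tau_xf_t=f_{t+\delta x}$, \eqref{eq:edge} gives
\[
\E_T\big[\omega(f_t(x))\Phi(\tau_xf_t)\big]\le\frac1{M_T}\int_{T+\delta x}^{2T+\delta x}|Z(t)|^p\Phi(f_t)\,dt=\E_T\Phi(f_t)+o(1).
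\]
Pass to the limit, and then let $\omega(u)$ increase to $|u|^p$ for $u\ne0$. Truncating Taylor series extends the inequality to all bounded continuous $\Phi\ge0$ on $\cE$. It therefore holds for all Borel $\Phi\ge0$.
\end{proof}

\subsection{The random matrix limit}

Write $\E_U$ for the unweighted Haar average, and put $\Lambda(w)=\prod_l(1-we^{-i\theta_l})$. For $y\ge0$ we have $|Z_N(z)|=e^{\pi y}|\Lambda(e^{2\pi iz/N})|$. Also $|Z_N(x+iy)|$ increases with $|y|$, as each factor does.

The Toeplitz determinants of $e^\varphi$, for $\varphi$ smooth, real and of mean zero, increase to their strong Szeg\H o limit \cite[Chapters 2 and 6]{Simon}. Therefore, for real $\alpha,\beta$ and $|a|,|b|<1$,
\begin{equation}\label{eq:szego}
\E_U|\Lambda(a)|^{2\alpha}|\Lambda(b)|^{2\beta}\le(1-|a|^2)^{-\alpha^2}(1-|b|^2)^{-\beta^2}|1-a\bar b|^{-2\alpha\beta}.
\end{equation}
We also use the formula \cite{KS}
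\begin{equation}\label{eq:KS}
\E_U|Z_N(0)|^{2k}\sim\frac{G(k+1)^2}{G(2k+1)}N^{k^2}.
\end{equation}

\begin{lemma}\label{lem:cue}
The law $\nu_k$ is admissible and invariant under $g(z)\mapsto g(-z)$. The law $\nu_0$ is ergodic for $(\tau_x)$.
\end{lemma}

\begin{proof}
Haar measure is invariant under reflection and rotation of the eigenvalues. This gives the symmetry, and it gives \eqref{eq:shift} as in Lemma \ref{lem:zeta}.

If $k>0$, the integral means of $|\Lambda|^p$ increase with the radius, so $\E|g_N(z)|^p\le e^{\pi p|y|}$. If $k=0$, replace $y$ by $|y|+1$ and use \eqref{eq:szego} with $\alpha=1$, $\beta=-1$. On any fixed disc, for large $N$, this gives
\[
\E|g_N(z)/g_N(i)|^2\ll(1+|z|)^2e^{2\pi|y|},
\]
and $g_N(i)$ is tight. In both cases Lemma \ref{lem:tight} shows that $\nu_k$ is carried by $\PW$.

Finally, for $k=0$ the function $g$ is determined by its zeros, and $\tau_x$ translates them. The sine process is ergodic under translation \cite{Soshnikov}.
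\end{proof}

The next lemma is what removes the polynomial in Lemma \ref{lem:sign}.

\begin{lemma}\label{lem:class}
There is a Borel set $\cG\subset\PW$ of full $\nu_k$-measure, containing $0$, with the following properties.
\begin{enumerate}
\item It is preserved by real translations, by reflection, and by multiplication by non-zero real numbers.
\item Two members of $\cG$ that differ by a polynomial are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k>0$. Apply \eqref{eq:szego} with $\alpha=\beta=k/2$, and then \eqref{eq:KS}. For real $|x|\ge1$ this gives
\[
\E|g(x)|^k\le\liminf_{N\to\infty}\frac{\E_U|Z_N(i)Z_N(x+i)|^k}{\E_U|Z_N(0)|^{2k}}\ll|x|^{-k^2/2}.
\]
So we may take for $\cG$ the set of $g\in\PW$ with $\int_{|x|\ge1}|g(x)|^k\,dx/|x|<\infty$.

Now let $k=0$. For $S\subset\R$ put $\bar d(S)=\limsup_{X\to\infty}\meas(S\cap[-X,X])/2X$. For positive integers $R$ define
\begin{align*}
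V_R(g)&=\{x:g\text{ has no zero in }[x-R,x+R]\},\\
S_R(g)&=\{x:|g|\le1/R\text{ on }[x-R,x+R]\}.
\end{align*}
Both sets decrease with $R$. Let $\cG$ consist of the $g\in\PW$ with
\begin{equation}\label{eq:class}
\lim_{R\to\infty}\bar d(V_R(g))=0,\qquad\lim_{R\to\infty}\bar d(S_R(g))>0.
\end{equation}
Both limits are unchanged by the operations in (1). Suppose that $g_1-g_2$ is a non-zero polynomial. It is bounded away from zero outside a bounded set. So for large $R$, all but a bounded part of $S_R(g_1)$ lies in $V_R(g_2)$, and $g_1,g_2$ cannot both satisfy \eqref{eq:class}. This proves (2).

The first condition in \eqref{eq:class} holds almost surely by the ergodic theorem, since the sine process is almost surely non-empty. For the second, we claim that for each $0<\eta<1$,
\begin{equation}\label{eq:small}
\PP(|g(x)|\le\eta)\ge\tfrac1{12}\qquad\text{for all large }|x|.
\end{equation}
To prove this, expand in $L^2$
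\[
W:=\log|g_N(x)|=\Re\sum_{j\ge1}\frac{1-e^{2\pi ijx/N}}j\Tr U^{-j}=W_0+W_1,
\]
where $W_0$ contains the terms with $j\le N/4$. The traces are orthogonal, and $\E_U|\Tr U^j|^2=\min(j,N)$. Their mixed moments of total degree at most $N$ agree with those of independent complex Gaussians \cite{DE}. Hence $\E W_1^2\ll1$ and $\E W_0^4=3\sigma^4$, where
\[
\sigma^2=\E W_0^2\longrightarrow\int_0^{1/4}\frac{1-\cos2\pi xu}u\,du=\log|x|+O(1)\qquad(N\to\infty).
\]
The Paley--Zygmund inequality gives $\PP(|W_0|\ge\sigma/2)\ge3/16$. Thus $\PP(|W|\ge\log(1/\eta))\ge1/6$ when $|x|$ is large and $N$ is large in terms of $x$. The reflection $\theta_l\mapsto2\pi x/N-\theta_l$ changes the sign of $W$. So $\PP(|g_N(x)|\le\eta)\ge1/12$, and \eqref{eq:small} follows because the condition is closed.

Given $R$, choose $K>1$ with $\PP(\|g\|_R>K)\le1/24$. The function $\tau_xg$ has the same law as $g$. Taking $\eta=1/(KR)$ in \eqref{eq:small}, we find that $\PP(x\in S_R(g))\ge1/24$ for large $|x|$. The reverse Fatou lemma gives $\E\,\bar d(S_R(g))\ge1/24$. So the second limit in \eqref{eq:class} has mean at least $1/24$. It is invariant under $\tau_x$, and by ergodicity it is almost surely constant.
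\end{proof}

\subsection{From moments to absolute values}

Define $\Psi(f)=(|f^{(j)}(0)|)_{j\ge1}$, a continuous map from $\cE$ to $[0,\infty)^{\mathbb N}$.

We first record that small moments of $\Psi(g_N)$ are bounded. For $k>0$, the bound $\E|g_N(z)|^p\le e^{\pi p|y|}$ and subharmonicity give $\E\|g_N\|_R^p\ll_R1$. For $k=0$, Rolle's theorem gives
\[
\frac{Z_N^{(j+1)}(z)}{Z_N^{(j)}(z)}=\frac\pi N\sum_{l=1}^N\cot\frac{\pi(z-x_l)}N
\]
with real $x_l$. This function has period $N$, is real on $\R$, maps the upper half-plane into the lower, and tends to $-i\pi$ at $i\infty$. By the mean value property, its value at a uniform point of a period is a Cauchy variable of scale $\pi$ (compare \cite{AW}). By rotation invariance so is its value at $0$. H\"older's inequality now bounds $\E\prod_j|g_N^{(j)}(0)|^{2h_j}$ uniformly in $N$ whenever $2\sum_j jh_j<1$. In both cases, for small exponents, $R_k$ is finite and is the limit of the matrix averages.

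\begin{lemma}\label{lem:moduli}
Assume $\JM(k)$, and let $\mu$ be a limit law of $f_t$. Then $\Psi$ has the same law under $\mu$ as under $\nu_k$.
\end{lemma}

\begin{proof}
We first check that $g^{(j)}(0)\ne0$ almost surely. By Lemma \ref{lem:class}, $g$ is almost surely not a polynomial. By Fubini's theorem there is then an $x$ such that $g^{(j)}(x)g(-x)\ne0$ almost surely. Now apply \eqref{eq:null} to the shift $-x$ and the set $B=\{g:g^{(j)}(x)=0\}$.

Fix $n$, and let $\lambda_T$ and $\lambda$ be the laws on $\R^n$ of $(2\log|f_t^{(j)}(0)|)_{j\le n}$ and $(2\log|g^{(j)}(0)|)_{j\le n}$. Divide \eqref{eq:JM} by its case $h=0$. We see that the Laplace transform of $\lambda_T$ converges to that of $\lambda$ on a box.

Let $\mathbf h$ be an interior point of the box. Weight the measures by $e^{\mathbf h\cdot u}$ and normalise them. Their moment generating functions now converge near the origin, so the weighted measures converge weakly. Hence $\lambda_T\to\lambda$ against continuous functions of compact support. As $\lambda$ is a probability measure, the convergence is weak.
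\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $\mu$ be an admissible law under which $\Psi$ has the same law as under $\nu_k$. Then $\mu$ and $\nu_k$ agree on all Borel sets that are invariant under reflection. If $k=0$, then $\mu=\nu_0$.
\end{proposition}

\begin{proof}
Choose a $\sigma$-compact set $\mathcal K\subset\cG\cap\cE$ of full $\nu_k$-measure. Then $\mathcal A=\Psi^{-1}(\Psi(\mathcal K))$ is Borel and $\mu(\mathcal A)=1$. By \eqref{eq:null} and Fubini's theorem, $\mu$-almost every $f$ lies in $\PW$ and satisfies $\tau_xf\in\mathcal A$ for almost every $x\in\R$.

Fix such an $f$, and consider such an $x$. There is a $g\in\mathcal K$ with $\Psi(\tau_xf)=\Psi(g)$. By Lemma \ref{lem:sign} there are signs $\epsilon,\epsilon'$ for which
\[
q_x(z)=\epsilon f(x)\,g(\epsilon'(z-x))
\]
differs from $f$ by a polynomial. We have $q_x\in\cG$ and $|q_x(x)|=|f(x)|$. Any two of the functions $q_x$ differ by a polynomial, so by Lemma \ref{lem:class} they all equal one function $q$. Then $f(x)^2=q(x)^2$ for almost every $x$, and so $f=\pm q\in\cG$. Thus $\mu$, like $\nu_k$, is carried by $\cG\cap\cE$.

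Suppose that $f,g\in\cG\cap\cE$ and $\Psi(f)=\Psi(g)$. Lemmas \ref{lem:sign} and \ref{lem:class} give $f(z)=\epsilon g(\epsilon'z)$, and evaluation at $0$ gives $\epsilon=1$. So if $B\subset\cG\cap\cE$ is compact and invariant under reflection, then $B=\cG\cap\Psi^{-1}(\Psi(B))$. Hence $\mu(B)=\nu_k(B)$, and inner regularity proves the first assertion.

Since $\nu_k$ is invariant under reflection, it follows that $\mu\le2\nu_k$. When $k=0$, the law $\mu$ is invariant under $(\tau_x)$ and absolutely continuous with respect to the ergodic law $\nu_0$. The two are therefore equal.
\end{proof}

\section{Degree zero: Proof of Theorem \ref{thm:zero}}

Assume $\JM(0)$. By Lemmas \ref{lem:zeta} and \ref{lem:moduli} and Proposition \ref{prop:rigid}, the family $(f_t)$ is tight and its only limit law is $\nu_0$. So $f_t$ converges in law to $g$.

By Skorokhod's theorem we may realise this convergence almost surely along any sequence $T\to\infty$. The zeros of $g$ are real and simple. By Hurwitz's theorem, a small disc about such a zero eventually contains exactly one zero of $f_t$. That zero is real, because $f_t$ is real on $\R$. Hence the point process of simple real zeros of $f_t$ converges in law to the sine process, which has intensity $1$.

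Let $N^*$ count the simple critical zeros with $T<\gamma\le2T+\delta$. By Fatou's lemma,
\[
\frac{\delta N^*}T\ge\E_T\,\#\{\text{simple zeros of }f_t\text{ in }(0,1)\}\ge1-o(1).
\]
The total number of zeros with ordinates in this range is $(1+o(1))T/\delta$. This proves (1).

By (1), for fixed $R$, the probability that a multiple or non-critical zero has its ordinate within $R\delta$ of $t$ tends to $0$. So the process of all the points $(\gamma-t)/\delta$ also converges in law to the sine process. Fujii's unconditional estimate (see \cite{Fujii} or \cite[\S9.25]{Titchmarsh}) gives
\[
\E_T\big(\#\{\gamma:|\gamma-t|\le R\delta\}\big)^{2m}\ll_{m,R}1.
\]
The sums in (2) are therefore uniformly integrable, and (2) follows.

Conversely, suppose that $f_t$ converges in law to $\nu_0$. Fix $n$ and put $s=1/(2n)$. It suffices to prove that $\E_T|f_t^{(j)}(0)|^s\ll_n1$ for $j\le n$, since \eqref{eq:JM} then follows for $2h<s$ by uniform integrability.

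Let $F_t$ be as in Lemma \ref{lem:zeta}, and put $\mathcal L=2+\log(\|F_t\|_8/|F_t(0)|)$. By \eqref{eq:moll} and \eqref{eq:log}, $\E_T\mathcal L\ll1$. Jensen's formula shows that $F_t$ has $O(\mathcal L)$ zeros $z_l$ in $|z|\le4$. Landau's lemma \cite[\S3.9]{Titchmarsh} gives $F_t'/F_t(z)=\sum_l(z-z_l)^{-1}+O(\mathcal L)$ for $|z|\le2$. Differentiating, and using $js\le\half$, we obtain
\[
\int_{-1}^1\Big|\frac{F_t^{(j)}(u)}{F_t(u)}\Big|^sdu\ll_n\int_{-1}^1\Big(\mathcal L+\sum_l\frac1{|u-z_l|}\Big)^{1/2}du\ll\mathcal L.
\]
The quotient on the left is $f_{t+\delta u}^{(j)}(0)$, so averaging over $t$ gives the required bound. \qed

\section{Positive degree: Proof of Theorem \ref{thm:pos}}

Lemmas \ref{lem:zeta} and \ref{lem:moduli} and Proposition \ref{prop:rigid} show that $\Phi(f_t)$ converges in law to $\Phi(g)$ for every even statistic $\Phi$. They also show that every limit of $f_t$ has only simple real zeros, since this property is invariant under reflection. Hurwitz's theorem then gives (1).

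To pass to expectations, we show that $\|f_t\|_R^p$ is uniformly integrable. Put $Z_R^*(t)=\max_{|z|\le R}|Z(t+\delta z)|$. By subharmonicity, \eqref{eq:convex} and \eqref{eq:edge},
\begin{equation}\label{eq:max}
\int_IZ_R^*(t)^p\,dt\ll_R|I|+\int_{I^+}|Z(t)|^p\,dt\ll M_T
\end{equation}
for intervals $I\subset[T-2,2T+2]$. Averaging over shifts of $t$ by at most $\delta$ gives
\begin{multline*}
M_T\,\E_T\big[\|f_t\|_R^p\,\mathbf 1_{\|f_t\|_R>K}\big]\\
\le\int_{T-\delta}^{2T}Z_{R+1}^*(t)^p\,\meas\{u\in[0,1]:|Z(t+\delta u)|<Z_{R+1}^*(t)/K\}\,dt.
\end{multline*}
By \eqref{eq:max}, the $t$ with $Z_{R+2}^*(t)>AZ_{R+1}^*(t)$ contribute $O_R(A^{-p}M_T)$. For the other $t$, the function $Z(t+\delta z)/Z_{R+1}^*(t)$ is bounded by $A$ on $|z|<R+2$ and has maximum modulus $1$ on $|z|\le R+1$. Such functions form a compact family that does not contain $0$. So for fixed $A$, the measure in the integrand tends to $0$ uniformly as $K\to\infty$. Letting $K\to\infty$ and then $A\to\infty$ proves uniform integrability, and with it the first assertion of the theorem. The same argument, integrating over a period, shows that $\|g_N\|_R^p$ is uniformly integrable.

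For (2), use the statistics
\[
\prod_{j\le n}|f^{(j)}(0)|^{2h_j}\qquad\text{and}\qquad\prod_{j\le n}\Big|\Big(\frac d{dz}-i\pi\Big)^jf(0)\Big|^{2h_j}.
\]
Both are even, the second because $f$ is real. Both are $\ll\|f\|_1^{2h}\le\|f\|_1^p$. By \eqref{eq:theta}, the value of the second at $f_t$ differs from $\prod_j|\delta^j\zeta^{(j)}(\half+it)/\zeta(\half+it)|^{2h_j}$ by $o(\|f_t\|_1^p)$. This proves (2).

For (3), fix an even continuous $\phi\ge0$ with support in $[-1,1]$ and integral $1$. Put
\[
\Phi(f)=\sum_{x\in\R,\ f(x)=0}\phi(x)|f'(x)|^p.
\]
This is an even statistic. Indeed, simple real zeros persist under small real perturbations, while $f'$ is small at the boundedly many zeros near a multiple zero.

To bound it, let $m=\max_{[-1,1]}|f'|$, which we may assume is positive. By Jensen's formula for $f'$ and Rolle's theorem, $f$ has $\ll1+\log(\|f\|_6/m)$ zeros in $[-1,1]$. Thus
\[
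\Phi(f)\ll m^p\big(1+\log(\|f\|_6/m)\big)\ll\|f\|_6^p.
\]
So both $\E_T\Phi(f_t)$ and $\E\,\Phi(g_N)$ converge to $\E\,\Phi(g)$.

By rotation invariance and the matrix calculation of \cite{HKO},
\[
\E_U|Z_N(0)|^p\cdot\E\,\Phi(g_N)=\Big(\frac{2\pi}N\Big)^p\,\E_U\frac1N\sum_{l=1}^N|\Lambda'(e^{i\theta_l})|^p\sim(2\pi)^p\frac{G(k+2)^2}{G(2k+3)}N^{k^2}.
\]
With \eqref{eq:KS}, this shows that $c(k)\,\E\,\Phi(g)=(2\pi)^pa(k)G(k+2)^2/G(2k+3)$. On the other side,
\[
|Z(t)|^p\,\Phi(f_t)=\delta^p\sum_\gamma\phi\Big(\frac{\gamma-t}\delta\Big)|\zeta'(\half+i\gamma)|^p,
\]
where the sum is over critical zeros. Hence $\delta^{p+1}\sum_{T<\gamma\le2T}|\zeta'(\half+i\gamma)|^p$ lies between the integrals of this function over $[T+\delta,2T-\delta]$ and over $[T-\delta,2T+\delta]$. The function is $\ll Z_6^*(t)^p$, so by \eqref{eq:max} and \eqref{eq:edge} both integrals equal $M_T(\E\,\Phi(g)+o(1))$. Substituting $M_T\sim c(k)T(\log T)^{k^2}$ proves (3). \qed

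\end{document}
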